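# Porous medium and fast diffusion flows need not have a unique asymptotic profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** After rescaling, every nonzero energy solution of the subcritical Dirichlet problem for $\partial_t(|u|^{q-2}u)=\Delta u$ approaches the set of solutions of the Lane–Emden equation. We show that it need not converge. In every dimension $d\ge3$, for every porous medium exponent and every subcritical fast diffusion exponent outside a discrete set, we construct smooth uniformly convex domains and smooth data whose asymptotic profiles fill a circle. For $q>2$ the same domains carry a bounded nonconvergent solution of $\partial_tu=\Delta u+|u|^{q-2}u$. The main step shows that the reduced energy of a family of nodal solutions can be prescribed by perturbing the boundary of a ball.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain, let $1<q<2^*=2d/(d-2)_+$ with $q\ne2$, and put $f(u)=|u|^{q-2}u$. Consider the energy solution of
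$$\partial_t f(u)=\Delta u,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0\in H^1_0(\Omega)\setminus\{0\}.\tag{1.1}$$
For $q<2$ this is the porous medium equation. For $q>2$ it is the fast diffusion equation, and $u$ vanishes at a finite time $t_*$. The rescaled solution
$$\Big(\tfrac{2-q}{q-1}\,t\Big)^{\frac1{2-q}}u(t)\quad(q<2),\qquad \Big(\tfrac{q-2}{q-1}(t_*-t)\Big)^{-\frac1{q-2}}u(t)\quad(q>2)$$
is relatively compact in $H^1_0$ as $t\to\infty$, respectively $t\to t_*$. Its limit points, the *asymptotic profiles*, are nontrivial solutions of
$$-\Delta\phi=f(\phi),\qquad \phi\in H^1_0(\Omega)\tag{1.2}$$
(see [AS, Theorem 3.8]). We denote the set of profiles by $\omega(u_0)$. The basic question is whether $\omega(u_0)$ is a single point.

**Known results.** On smooth domains the answer is yes in the following cases.

- $u_0\ge0$: Aronson–Peletier [AP] for $q<2$, and Feireisl–Simondon [FS] for $q>2$.
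- $d=1$: Berryman–Holland [BH] and Vázquez [Va].
- $q<2$ and the initial energy is below the first excited level: Brasco–Volzone [BV].
- Some profile is nonnegative, or $q$ is an even integer: Akagi–Salin [AS, Theorem 3.9], who also treat the fractional Laplacian.

Work on rates of convergence, such as [BoF, CMS, AIM], concerns positive or nondegenerate profiles. For general sign-changing solutions the Łojasiewicz–Simon method is obstructed because $f$ is not analytic at $0$. To my knowledge, neither a convergence theorem nor a counterexample was known. We show that convergence fails.

**Theorem 1.1.** *Let $d\ge3$. There is a set $\mathcal E\subset[2,2^*)$, containing $2$ and accumulating at most at $2^*$, with the following property. For every $q\in(1,2^*)\setminus\mathcal E$ there are centrally symmetric, uniformly convex $C^\infty$ domains $\Omega$, arbitrarily $C^\infty$-close to the unit ball, such that:*

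*(a) For some $u_0\in C_c^\infty(\Omega)$, the set $\omega(u_0)$ is homeomorphic to a circle.*

*(b) If $q<2$, or if $q>2$ is close to $2$, this holds for all $u_0$ in a nonempty open subset of $\{u\in H^1_0(\Omega):u(-x)=-u(x)\}$.*

*(c) If $q>2$, the Dirichlet problem for $\partial_tu=\Delta u+|u|^{q-2}u$ in $\Omega$ has a bounded global solution whose $\omega$-limit set is a circle of equilibria.*

*(d) The energies of the solutions of (1.2) form an uncountable set.*

Thus every porous medium exponent is covered. For fast diffusion some exceptions are unavoidable, since convergence holds for $d=3$, $q=4$ by [AS]. Our set $\mathcal E$ consists of the integers and the exponents at which a nondegeneracy condition fails; we do not determine it further. We also do not treat $d=2$, analytic domains, or the fractional Laplacian.

Concerning (c), bounded solutions of semilinear heat equations converge when the nonlinearity is analytic [Si]. The nonconvergent examples of Poláčik–Rybakowski [PR] and Poláčik–Simondon [PS] use specially constructed nonlinearities depending on $x$. I know of no earlier example on a bounded domain with a spatially homogeneous nonlinearity.

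By (d), the $q$-spectrum of the Dirichlet Laplacian need not be discrete, nor be exhausted by the Lusternik–Schnirelman values. Brasco and Franzina [BF, §1.3] list both questions as open for $q>2$. Their examples for $q<2$ are disconnected sets.

**Method.** In the ball, (1.2) has a sphere of solutions whose nodal sets are equatorial discs. A boundary perturbation $V$ produces a reduced energy $F_V$ on this sphere. Because $f$ is not smooth, the derivative of $V\mapsto F_V$ is an integral operator whose kernel is singular where the nodal set meets the boundary. This operator has a right inverse with finite loss of derivatives, so a Nash–Moser iteration lets us prescribe $F_V$ (Theorem 5.2). We prescribe a spiral valley and trap a solution in it using only energy inequalities.

Several classical ideas enter. The combination of a Funk transform with Nash–Moser iteration comes from the construction of Zoll metrics [Gu, AMN]. Spiral valleys are the standard source of nonconvergent gradient flows [PM]. We also use Angenent's parameter trick [An], Dancer's analytic continuation argument [Da], and Ważewski's shooting principle.

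## 2. The solution in the ball

### Notation

Let $B$ be the unit ball, $S=\partial B$, $B_+=B\cap\{y_1>0\}$ and $\Sigma=\overline B\cap\{y_1=0\}$. Put
$$\delta=1-|y|^2,\qquad p=q-1,\qquad \alpha=\tfrac12\min\{p,1\},\qquad J(u)=\int\Big(\tfrac12|\nabla u|^2-\tfrac1q|u|^q\Big).$$
*Odd* and *even* refer to $y\mapsto-y$. *Axisymmetric* means invariant under the group $O(d-1)$ fixing $e_1$. The norms of $H^1_0$ and $H^{-1}$ are both written $\|\cdot\|$.

Away from $\pm e_1$ we use the coordinates $y=(t,\sqrt{1-t^2}\,z)$ with $z\in\Sigma$, and we put $\delta_0=1-|z|^2$. The field $\partial_t$ is tangent to $S$. Let
$$X=\{w\in C^{2,\alpha}(\overline B)\text{ odd}:w|_S=0\},\quad X_0=\{w\in X:w|_\Sigma=0\},\quad \mathcal H=\{w|_\Sigma/\delta_0:w\in X\},$$
with $\|h\|_{\mathcal H}=\|\delta_0h\|_{C^{2,\alpha}}$. Division by a defining function costs one derivative. Hence
$$\frac{w}{y_1\delta},\qquad \frac{\partial_tw}{\delta_0}\Big|_{|t|\le1/2},\qquad h,\qquad\nabla h,\qquad\delta_0\nabla^2h\tag{2.1}$$
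are bounded linear functions of $(w,h)\in X_0\times\mathcal H$ with values in $C^\alpha$.

On the open cone $X_0^+=\{w\in X_0:\inf w/(y_1\delta)>0\}$, the map
$$w\mapsto f(w)=f(y_1\delta)\,\big(w/(y_1\delta)\big)^p\in C^\alpha\tag{2.2}$$
is therefore analytic. Its derivative is compact, because $f(y_1\delta)$ is a $C^\alpha$ limit of functions vanishing near $S\cup\Sigma$.

We also need the inequality
$$\int_B|y_1\delta|^{-a}\zeta^2\le C_a\|\zeta\|^2\qquad(0<a<1,\ \zeta\in H^1_0(B)).\tag{2.3}$$
For $|t|\ge\frac12$ it follows from Hardy's inequality. For $|t|<\frac12$, first apply
$$\int|t|^{-a}\zeta^2\,dt\le C\int\big(r^{-a}\zeta^2+r^{2-a}(\partial_t\zeta)^2\big)\,dt$$
with $r=\delta_0(z)/2$, and then Hardy's inequality.

Let $\phi$ be a positive axisymmetric solution of (1.2) in $B_+$. Its odd extension solves (1.2) in $B$ and lies in $C^{2,\alpha'}(\overline B)$ for some $\alpha'>\alpha$. Hopf's lemma and comparison with the harmonic function $y_1(|y|^{-d}-1)$ in $B_+\cap\{|y|>\frac12\}$ show that $\phi\in X_0^+$.

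### Good exponents

Call $\phi$ *nondegenerate* if $-\Delta\zeta=f'(\phi)\zeta$ has no nonzero axisymmetric solution in $H^1_0(B_+)$. Call $q\in(1,2^*)$ *good* if $q\notin\mathbb N$ and a nondegenerate $\phi$ exists. Let $\mathcal E$ be the set of exponents that are not good.

**Proposition 2.1.** *Every $q\in(1,2)$ is good, and $\mathcal E$ accumulates at most at $2^*$. For $q>2$ close to $2$, the positive solution in $B_+$ is unique.*

*Proof.* For $q<2$, minimize $J$ among axisymmetric functions. Picone's inequality gives $\int\phi^{q-2}\zeta^2\le\|\zeta\|^2$ on $H^1_0(B_+)$. Hence
$$\|\zeta\|^2-\int f'(\phi)\zeta^2\ge(2-q)\|\zeta\|^2\qquad\text{on }H^1_0(B_+).\tag{2.4}$$

Now let $q>2$. By moving planes [BN], every positive solution $w$ is axisymmetric, and $\partial_ew<0$ in $B_+\cap\{e\cdot y>0\}$ for unit vectors $e\perp e_1$. So its maximum $M$ is attained on the axis, away from the edge of $B_+$.

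The blow-up argument of [GS] then bounds $M^{q-2}$ uniformly for $q\in(2,q_1]$, for each $q_1<2^*$. Indeed, a blow-up limit would be a bounded positive solution of $-\Delta U=U^{q-1}$ in $\mathbb R^d$, or in a half-space with zero boundary values. For $q>2$ this is excluded by [GS]. For $q=2$ it is excluded because these domains contain balls with first eigenvalue less than $1$. Also $M^{q-2}\ge\lambda_1(B_+)$. Thus the set of pairs $(q,w)\in(2,2^*)\times X_0^+$ of positive solutions is proper over $(2,2^*)$.

As $q\downarrow2$, $w/M$ tends to the first eigenfunction and $M^{q-2}\to\lambda_1$. Let $\zeta\neq0$ be a difference $w_1-w_2$ of two positive solutions, or a solution of the linearized equation. Then $-\Delta\zeta=b\zeta$, where $b$ is bounded and tends to $\lambda_1$ pointwise. So $\zeta/\|\zeta\|$ subconverges to a first eigenfunction.

On the other hand $\zeta$ changes sign, since $\int w_1w_2(w_1^{q-2}-w_2^{q-2})=0$, respectively $\int w^{q-1}\zeta=0$. By the Faber–Krahn inequality, both $\{\zeta>0\}$ and $\{\zeta<0\}$ have measure bounded below. This is a contradiction. So for $q$ near $2$ there is exactly one positive solution, and it is nondegenerate.

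Let $n(q)$ be the number of nondegenerate solutions. By (2.2), the equation $w+\Delta^{-1}f(w)=0$ for axisymmetric $w\in X_0^+$ is analytic in $(q,w)$ and Fredholm of index zero in $w$. Near a solution $(q_*,w_*)$, Lyapunov–Schmidt reduction turns it into a finite-dimensional analytic equation $\mathfrak h(q,x)=0$. Nondegeneracy becomes $\det\partial_x\mathfrak h\ne0$.

Consider an irreducible component of the complexified germ $\{\mathfrak h=0\}$ on which this determinant is not identically zero. By the implicit function theorem it is a curve on which $q$ is not constant, and on it the determinant vanishes at most at the centre. By the Puiseux parametrization, its real points form either the centre alone or two half-arcs (see [Mi, §3]). Each half-arc is a graph over a one-sided neighbourhood of $q_*$.

By properness, $n$ is therefore finite and constant on a small interval on each side of $q_*$, and the two values have the same parity. Since $n=1$ near $2$, it is odd outside a set with no accumulation point in $[2,2^*)$. ∎

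From now on we fix a good $q$ and a nondegenerate $\phi$, extended to $B$, and we put $c_0=J(\phi)$. Fix a radial $\kappa\in C_c^\infty(\{|x|<\frac12\})$ with $\kappa\ge0$ and $\kappa\not\equiv0$. Set
$$m(u)=\int\kappa(x)u(x)\,x\,dx\in\mathbb R^d,\qquad \mathcal Q(\zeta)=\int_B\big(|\nabla\zeta|^2-f'(\phi)\zeta^2\big).$$
Then $m(\phi)$ is a positive multiple of $e_1$. On the odd functions in $H^1_0(B)$, the form $\mathcal Q$ is represented by the identity minus a compact operator; for $q<2$ this uses (2.3). Let $Z_-$ be the negative spectral subspace and $\pi_-$ the orthogonal projection onto it.

**Lemma 2.2.** *Let $\zeta\in H^1_0(B)$ be odd with $m(\zeta)\in\mathbb Re_1$.*

*(i) If $-\Delta\zeta-f'(\phi)\zeta=\kappa\,\mu\cdot y$ with $\mu\perp e_1$, then $\zeta=0$ and $\mu=0$.*

*(ii) If $\pi_-\zeta=0$ and $\zeta\ne0$, then $\mathcal Q(\zeta)>0$.*

*Moreover, $Z_-$ consists of axisymmetric functions. It is $\{0\}$ for $q<2$, and it is $\mathbb R\phi$ for $q>2$ close to $2$.*

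*Proof.* For a unit vector $e\perp e_1$, the function $\phi_e=(e\cdot y)\partial_1\phi-y_1\partial_e\phi$ lies in the kernel of $\mathcal Q$. On the quarter ball $B_+\cap\{e\cdot y>0\}$ we have $\mathcal Q\ge0$. This follows from (2.4) if $q<2$, and from the positive solution $-\partial_e\phi$ of the linearized equation if $q>2$.

On the boundary of the quarter ball $\phi_e\ge0$, with strict inequality inside the face $\{y_1=0\}$. The negative part of $\phi_e$ is thus a null vector of $\mathcal Q$ on the quarter ball, hence superharmonic. It vanishes on an open set, so it is zero. By symmetry and the strong maximum principle, $\phi_e>0$ in $B\cap\{e\cdot y>0\}$. Consequently $e\cdot m(\phi_e)>0$, and $\mathcal Q\ge0$ on $H^1_0(B\cap\{e\cdot y>0\})$ with null space $\mathbb R\phi_e$.

In (i), testing with $\phi_e$ for $e$ parallel to $\mu$ gives $\mu=0$. Then, for each $e\perp e_1$, the part of $\zeta$ that is antisymmetric under reflection in $e^\perp$ is a multiple of $\phi_e$. It vanishes because $e\cdot m(\zeta)=0$. So $\zeta$ is axisymmetric and odd. It therefore vanishes on $\Sigma$, and it is zero by nondegeneracy. Part (ii) follows from (i).

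The antisymmetric parts of an eigenfunction with negative eigenvalue also vanish, so $Z_-$ is axisymmetric. The last assertion follows from (2.4) for $q<2$. For $q>2$ close to $2$, uniqueness shows that $\phi$ minimizes the Sobolev quotient on $B_+$. It thus has Morse index one there, and $\phi$ itself is an eigenfunction with eigenvalue $2-q$. ∎

## 3. A smooth reduction

For a small even $V\in C^\infty(S)$ let
$$\Omega_V=\{r\omega:\omega\in S,\ 0\le r<1+V(\omega)\}.$$
It is the image of $B$ under $\Lambda_V(y)=\big(1+\beta_0(|y|)V(y/|y|)\big)y$, where $\beta_0$ is a cutoff vanishing on $[0,\frac12]$ and equal to $1$ near $1$. We always assume $\|V\|_{C^N}\le\varepsilon_0$, where $N$ is large and then $\varepsilon_0$ is small.

### Controlled maps

Call $(V,\lambda)$ *admissible* if, in addition, $V$ is a spherical polynomial of degree at most $\lambda$, with $\lambda\ge1$. A smooth map $a_V(x)$, possibly between Banach spaces, is *controlled* if
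$$|\partial^j_{(\tau,x)}a_{\tau V}(x)|\le C_j\lambda^{(j-N')_+}\qquad(j\ge0,\ 0\le\tau\le1)$$
for all admissible pairs. Here $C_j$ is independent of $(V,\lambda)$, and $N'=N'(N)\to\infty$ as $N\to\infty$. Only finitely many such maps occur below, so every $N'$ can be made as large as needed. By Bernstein's inequality, $V$ itself is controlled. We use three facts.

**(C1)** Derivatives, products and compositions of controlled maps are controlled. So are inverses and implicit functions, provided the relevant derivative has a uniformly bounded inverse. This follows by induction from the Leibniz and Faà di Bruno formulas, because
$$(i-N')_++\sum_{l=1}^i(j_l-N')_+\le\Big(\sum_{l=1}^i j_l-N'\Big)_+\qquad(j_l\ge1).$$

**(C2)** A controlled map differs from its value at $V=0$ by $O(\|V\|_{C^N})$ in $C^{N'-1}$. To see this, apply the definition to $\varepsilon_0V/\|V\|_{C^N}$. We decrease $\varepsilon_0$ whenever such a difference must be small.

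**(C3)** If $a(x,s)$ is controlled on a compact manifold times a half-line $\{s\le s_0\}$, and $|a|\le Ce^{\beta s}$, then $e^{-\beta's}a$ is controlled for each fixed $0<\beta'<\beta$.

To prove (C3), fix $\iota\in(0,1)$ with $(1-\iota)^2\beta\ge\beta'$. Interpolation on unit slabs bounds the derivatives of order at most $N''=\lfloor\iota N'\rfloor$ by $Ce^{(1-\iota)\beta s}$. For $j>N''$, interpolation between the orders $N''$ and $N''+\lceil(j-N'')/\iota\rceil$ gives the bound $C_je^{\beta's}\lambda^{j-N''}$.

### Straightening the nodal set

Fix an even cutoff $\chi(t)$, equal to $1$ near $0$ and supported in a subinterval of $(-\frac14,\frac14)$ on which $\partial_t\phi/\delta_0>0$. For small $h\in\mathcal H$ put
$$\Phi_h(t,z)=(t+\chi(t)h(z),z).$$

We also introduce a finite-dimensional parameter $\sigma$ near $0$, which will yield extra regularity. Let $\Theta_\sigma$ be the composition of the flows, for times given by the components of $\sigma$, of the vector fields
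$$\chi_1(t)\,t\partial_t\qquad\text{and}\qquad\chi_2(t)(y_i\partial_j-y_j\partial_i),\quad i<j.$$
Here $\chi_1\in C_c^\infty(-1,1)$ is even and equals $1$ on $[-\frac34,\frac34]$. The smooth even function $\chi_2$ vanishes for $|t|\le\frac13$ and equals $1$ for $|t|\ge\frac25$.

**Proposition 3.1.** *For each $V$ and each $\xi\in S$ there are an odd function $u_\xi$, uniformly bounded in $C^{2,\alpha}(\overline\Omega_V)$, and a vector $\mu_\xi\perp\xi$ such that*
$$-\Delta u_\xi=f(u_\xi)+\kappa\,\mu_\xi\cdot x,\qquad u_\xi|_{\partial\Omega_V}=0,\qquad m(u_\xi)\in(0,\infty)\xi.\tag{3.1}$$
*For $g\in O(d)$ with $ge_1=\xi$, and for small $\sigma$,*
$$u_\xi=w\circ T^{-1},\qquad T=\Lambda_V\circ g\circ\Phi_h\circ\Theta_\sigma,$$
*where $(w,h)\in X_0^+\times\mathcal H$ is close to $(\phi,0)$ and equals $(\phi,0)$ when $V=0$, $\sigma=0$. The pair $(w,h)$ is a controlled function of $(g,\sigma)$, and it has bounded first and second derivatives with respect to $V$ in the $C^N$ norm. The function $h$ is independent of $\sigma$, and for given $V$ the map $g\Phi_hg^{-1}$ depends only on $\pm\xi$.*

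*Proof. Step 1: the equation is smooth.* For $(w,h,\mu)\in X_0^+\times\mathcal H\times e_1^\perp$ put $u=w\circ T^{-1}$ and
$$\mathcal G=\Big(\big(\Delta u+f(u)+\kappa\,g\mu\cdot x\big)\circ T,\ \ \mathrm{proj}_{e_1^\perp}\,g^{-1}m(u)\Big).$$
Wherever $h$ enters, $\Phi_h\Theta_\sigma$ changes only the coordinate $t$. By the chain rule, $(\nabla^2u)\circ T$ is therefore a sum of terms
$$c\,\nabla^2w,\qquad c\,\nabla w,\qquad c\,(\partial_tw/\delta_0)(\delta_0\nabla^2h).$$
The coefficients $c$ are controlled functions of $(y,g,\sigma,h(z),\nabla h(z))$ involving at most two derivatives of $V$. By (2.1) and (2.2), $\mathcal G$ is a controlled map of $(g,\sigma,w,h,\mu)$ into $C^\alpha_{\rm odd}\times e_1^\perp$. It is also jointly $C^2$ in these variables and $V$, with uniform bounds. At $V=0$, $\sigma=0$ it is independent of $g$ and vanishes at $(\phi,0,0)$.

*Step 2: the linearization there is invertible.* Its first component is
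$$\Delta\dot w+f'(\phi)\dot w-[\Delta,\dot h\chi\partial_t]\phi+\kappa\,\dot\mu\cdot y.\tag{3.2}$$
As a distribution this equals $\Delta\dot u+f'(\phi)\dot u+\kappa\,\dot\mu\cdot y$, where $\dot u=\dot w-\dot h\chi\partial_t\phi\in H^1_0(B)$. The second component is the projection of $m(\dot u)$. By Lemma 2.2(i), an element of the kernel has $\dot u=0$ and $\dot\mu=0$. Restricting to $\Sigma$ gives $\dot h=0$, and then $\dot w=0$.

It remains to show that the linearization is Fredholm of index zero. Put $\mathsf Eh=\chi\delta_0h$ and $\mathsf Rw=w|_\Sigma/\delta_0$. Then $\mathsf R\mathsf E=I$ and $X=X_0\oplus\mathsf E\mathcal H$. Let $a\in C^{\alpha'}(\overline B)$ be even, positive, and equal to $\partial_t\phi/\delta_0$ on the support of $\chi$. Then
$$[\Delta,\dot h\chi\partial_t]\phi-a\Delta\mathsf E\dot h=2\big(\nabla(\chi\partial_t\phi)-a\nabla(\chi\delta_0)\big)\cdot\nabla\dot h+c\,\dot h,\qquad c\in C^\alpha.$$
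The coefficient of $\nabla\dot h$ is $C^{\alpha'}$ and vanishes on $S$, so it is a $C^\alpha$ limit of compactly supported fields. The right side is therefore a compact operator of $\dot h$.

Modulo compact operators, (3.2) is thus $\Delta(\dot w-M_a\mathsf E\dot h)$, where $M_a=\Delta^{-1}a\Delta$ acts on $X$. The expression in parentheses is triangular with respect to the splitting of $X$, with diagonal entries $I$ and $-\mathsf RM_a\mathsf E$.

If $a$ is smooth, $M_a-a$ is compact, and hence so is $(\mathsf RM_a\mathsf E)(\mathsf RM_{1/a}\mathsf E)-I$. By approximation in $C^\alpha$, the latter holds for every even positive $a\in C^{\alpha'}$, and likewise with $a$ and $1/a$ exchanged. So $\mathsf RM_a\mathsf E$ is Fredholm. Deforming $a$ to $1$ shows that its index is zero.

*Step 3.* The implicit function theorem and (C1) give a locally unique solution $(w,h,\mu)$ with the stated bounds. Let $(w,h,\mu)$ be the solution at $(g,0)$. By uniqueness:

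- the solution at $(g,\sigma)$ is $(w\circ\Theta_\sigma,h,\mu)$;
- the solution at $(gg',0)$, with $g'\in O(d-1)$, is $(w\circ g',h\circ g',g'^{-1}\mu)$;
- the solution at $(-g,0)$ is $(w,h,\mu)$.

This proves the remaining assertions, and also that $u_{-\xi}=-u_\xi$. ∎

Define the *reduced energy* $F_V(\xi)=J(u_\xi)$. Changing variables by $T$ shows that $F_V$ is controlled. It is even, and $F_0\equiv c_0$.

The function $u_\xi\circ\Lambda_V\in C^1(\overline B)$ is continuously differentiable in $(V,\xi)$, and $\langle J'(u_\xi),\zeta\rangle=\mu_\xi\cdot m(\zeta)$. Differentiating the constraint in (3.1) gives
$$\nabla F_V(\xi)=|m(u_\xi)|\,\mu_\xi.\tag{3.3}$$
When $V$ varies and $\xi$ is fixed, $m(u_\xi)$ stays parallel to $\xi$, so the multiplier does not contribute to the variation of $J$. Hadamard's formula then gives
$$\|F_{V+W}-F_V-L_VW\|_{C^0}\le C\|W\|_{C^N}^2,\qquad L_VW(\xi)=\int_Sk(\xi,\omega)W(\omega)\,d\omega,\tag{3.4}$$
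where
$$k(\xi,\omega)=-\tfrac12(1+V(\omega))^{d-1}\,|\nabla u_\xi(\Lambda_V\omega)|^2.$$

## 4. The singularity of the kernel

Let $\Psi_\xi=g\Phi_hg^{-1}|_S$ and $\mathcal M=\{(\xi,\eta)\in S\times S:\xi\perp\eta\}$. The map $\Psi_\xi$ is determined by the function $(ge_1,ge_2)\mapsto h(e_2)$ on $\mathcal M$. Hence $(\xi,y)\mapsto\Psi_\xi y$ is controlled, and $\Psi_\xi$ is the identity when $V=0$. Put
$$\ell(\xi,\omega)=\xi\cdot\Psi_\xi^{-1}(\omega).$$
This function is controlled and odd in $\xi$. It vanishes exactly where the nodal set of $u_\xi$ meets the boundary.

**Proposition 4.1.** *There are $\theta>0$ and controlled functions $k_0$, $A$, $A_\pm$ such that*
$$k=k_0(\xi,\omega)+A(\xi,\omega)|\ell|^{2q}+|\ell|^{2q+\theta}A_\pm(\xi,\omega,\log|\ell|)\qquad\text{on }\{\pm\ell>0\}.\tag{4.1}$$
*For $V=0$, the function $A$ is a nonzero constant.*

We use a pointwise Schauder estimate.

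**Lemma 4.2.** *Place the origin on $\partial\Omega_V$. Let $r\in C^2(\overline\Omega_V)$ vanish on the boundary and satisfy $|\Delta r|\le|x|^\beta$, where $\beta>0$ is fixed and not an integer. Then $\nabla r=P+O(|x|^{\beta+1})$ for a polynomial $P$. The coefficients and the error are bounded uniformly in $V$.*

*Proof.* Write $r=\sum_j r_j$, where $r_j$ has zero boundary values and $\Delta r_j$ is the restriction of $\Delta r$ to $\{2^{-j-1}<|x|\le2^{-j}\}$. We have
$$|\nabla^ir_j|\le C2^{-j(\beta+2-i)}.$$
For $i\le1$ this holds everywhere, by the Green function bounds. For $i\le\beta+3$ it holds on $\{|x|\le2^{-j-2}\}$, by boundary estimates for harmonic functions.

Let $P_j$ be the Taylor polynomial of $\nabla r_j$ at $0$ of degree $n=\lfloor\beta\rfloor+1$, and let $P=\sum_j P_j$. If $2^{-j}\ge4|x|$, then $|\nabla r_j-P_j|\le C2^{-j(\beta-n)}|x|^{n+1}$. Otherwise it is at most $C\sum_{i\le n}2^{-j(\beta+1-i)}|x|^i$. Both sums over $j$ are $O(|x|^{\beta+1})$. ∎

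*Proof of Proposition 4.1.* Put $\tilde k(\xi,y)=k(\xi,\Psi_\xi y)$ and write $y=t\xi+\sqrt{1-t^2}\,\eta$ with $(\xi,\eta)\in\mathcal M$. Then $\ell=t$.

*Step 1: regularity.* For each $y\in S$, the number $\tilde k(ge_1,g\Theta_\sigma y)$ is computed from $\nabla u_\xi(Ty)=DT(y)^{-\top}\nabla w(y)$. It is thus a controlled function of $(g,\sigma)$, uniformly in $y$. The parameter $\sigma$ generates the dilations of $t$ for $|t|\le\frac23$, and all directions on $S$ for $|t|\ge\frac12$. Therefore $\tilde k$ is controlled on $\{|t|\ge\frac12\}$, and it is a controlled function of $(\xi,\eta,\log|t|)$ on $\{0<\pm t\le\frac23\}$.

*Step 2: a model problem.* Since $q\notin\mathbb N$, there is a unique solution of
$$Y''+4q^2Y=-(\sin\vartheta\cos\vartheta)^p,\qquad Y(0)=Y(\pi/2)=0.$$
Extend $Y$ antisymmetrically about $\pi/2$. In polar coordinates on the half-plane $\{x_2\ge0\}$ put $U=\varrho^{2q}Y(\vartheta)$. Then $U$ is $C^2$ and
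$$-\Delta U=f(x_1x_2),\qquad U(x_1,0)=0,\qquad\partial_2U(x_1,0)=c_q\,\mathrm{sgn}(x_1)|x_1|^{2q-1},$$
where $c_q=Y'(0)$. Multiplying the equation for $Y$ by $\sin(q(\pi-2\vartheta))$ and integrating gives
$$c_q\sin\pi q=2^{-q}\sin\frac{\pi q}2\int_{-\pi/2}^{\pi/2}\cos^{q-1}\vartheta\,\cos q\vartheta\,d\vartheta.$$
The last integral is Cauchy's beta integral and equals $2^{1-q}\sqrt\pi\,\Gamma(q)/\Gamma(q+\frac12)$. Hence $c_q\ne0$.

*Step 3: a pointwise expansion.* Choose $\theta>0$ such that $3\theta\le\alpha\min\{p,1\}$ and $(2q,2q+3\theta]$ contains no integer. Fix $(\xi,\eta)$. Let $x(t)=\Lambda_V\Psi_\xi y$, and let $n(t)$ be the inner normal derivative of $u=u_\xi$ at $x(t)$. Since $w$ is close to $\phi$ in $X_0^+$, the ratio $n(t)/t$ lies between two positive constants.

At $x(0)$ we have $\nabla u=0$ and $\Delta u=0$. The boundary condition forces the tangential part of the Hessian to vanish there, and hence the second normal derivative vanishes too. Let $\mathsf d$ be the distance to the boundary. In suitable orthonormal coordinates centred at $x(0)$, with $x_1$ tangential,
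$$u=a\,x_1\mathsf d+O(|x|^{2+\alpha}),\qquad x_1(t)=bt+O(t^2).$$
Here $a,b>0$ are bounded and $ab=n'(0)$, so they are also bounded below. It follows that
$$f(u)=a^pf(x_1\mathsf d)+O(|x|^{2p+3\theta}),\qquad-\Delta[U(x_1,\mathsf d)]=f(x_1\mathsf d)+O(|x|^{2p+1}).$$
Apply Lemma 4.2 to $u-a^pU(x_1,\mathsf d)$, with the second term cut off away from $x(0)$. We obtain
$$n(t)=\text{polynomial}+c_qa^pb^{2q-1}\mathrm{sgn}(t)|t|^{2q-1}+O(|t|^{2q-1+3\theta}).$$
The polynomial is $abt+O(t^2)$, because $2q-1>1$. Squaring gives, with uniform bounds,
$$\tilde k=\sum_{0\le i\le2q}c_it^i+A|t|^{2q}+\mathcal R,\qquad\mathcal R=O(|t|^{2q+3\theta}),\tag{4.2}$$
where $A=-c_qa^qb^{2q}(1+V(\Psi_\xi\eta))^{d-1}$. For $V=0$ this is a nonzero constant $A^0$, by symmetry.

*Step 4: the terms of (4.2) are controlled.* Work on one side of $t=0$ and put $s=\log|t|$. Let $\mathcal P=\prod_\nu(\partial_s-\nu)$, where $\nu$ runs over the distinct exponents of the explicit terms in (4.2). Then $\mathcal P\tilde k=\mathcal P\mathcal R$.

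By Step 1, the first $N'$ derivatives of $\mathcal R$ in $s$ are bounded. Interpolation in $s$ gives $\mathcal P\mathcal R=O(e^{(2q+2\theta)s})$. Since $\mathcal P\tilde k$ is controlled, (C3) shows that $e^{-(2q+\theta)s}\mathcal P\tilde k$ is controlled.

One recovers $\mathcal R$ from $\mathcal P\tilde k$ by applying the operators $\zeta\mapsto\int_{-\infty}^se^{\nu(s-s')}\zeta(s')\,ds'$, where $\nu\le2q$. Hence $e^{-(2q+\theta)s}\mathcal R$ is controlled. So is $\tilde k-\mathcal R$, on both sides of $t=0$, and therefore so are its coefficients $c_i$ and $A$.

Finally, multiply $A-A^0$ and $\mathcal R$ by a cutoff in $t$, and absorb what remains into $k_0$. ∎

## 5. Prescribing the reduced energy

Fix an even smooth function $\chi_0\ge0$ on $S$, not identically zero and supported in $\{|\xi_1|<\frac12\}$.

**Proposition 5.1.** *There are a finite-dimensional space $\mathcal N$ of even spherical polynomials and an integer $M$ with the following property. For every admissible $(V,\lambda)$ and every even $r\in C^\infty(S)$, there are an even $W\in C^\infty(S)$ and $\mathfrak n\in\mathcal N$ such that*
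$$L_VW+\chi_0\mathfrak n=r,\qquad\|W\|_{C^j}+|\mathfrak n|\le C_j\big(\|r\|_{C^{j+M}}+\lambda^{j+M}\|r\|_{C^0}\big)\quad(j\ge0).\tag{5.1}$$

*Proof. Step 1: a Funk-type transform.* Define $\mathcal B_V$ by requiring, for all test functions $\varphi$,
$$\int_S(\mathcal B_V\zeta)\,\varphi=\int_{\mathcal M}\zeta(\xi)\,\varphi(\Psi_\xi\eta)\,d\eta\,d\xi.$$
Let $\omega=\Psi_\xi\eta$, and let $\hat\xi$ be the normalized projection of $\xi$ onto $\omega^\perp$. The map $(\xi,\eta)\mapsto(\hat\xi,\omega)$ is a controlled diffeomorphism of $\mathcal M$, close to the identity. Changing variables gives
$$\mathcal B_V\zeta(\omega)=\int_{S\cap\omega^\perp}\zeta(\xi(\hat\xi,\omega))\,\mathcal J(\hat\xi,\omega)\,d\hat\xi,$$
with $\xi(\cdot,\cdot)$ and the Jacobian $\mathcal J$ controlled. Thus
$$\|\mathcal B_V\zeta\|_{C^j}\le C_j\big(\|\zeta\|_{C^j}+\lambda^j\|\zeta\|_{C^0}\big).\tag{5.2}$$
The function $\mathcal B_V\zeta$ is even because $\Psi_\xi$ is odd. The operator $\mathcal B_0$ is the Funk transform.

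*Step 2: the kernel of $P_V=L_V\mathcal B_V$.* This kernel is
$$\Pi(\xi,\xi')=\int_{S\cap\xi'^\perp}k(\xi,\Psi_{\xi'}\eta)\,d\eta.$$
Write $\xi'=ge_1$ and $\xi=g(\cos\varrho\,e_1+\sin\varrho\,e_2)$. Replace $\eta$ by $g\eta$ with $\eta\in S\cap e_1^\perp$. The function $\ell(\xi,\Psi_{\xi'}g\eta)$ vanishes at $\varrho=0$ and $\varrho=\pi$. So it equals $\sin\varrho\cdot H(g,\varrho,\eta)$, with $H$ controlled.

For $V=0$ we have $H=\eta_2$. By (C2), the zero set of $H(g,\varrho,\cdot)$ is a small controlled graph over $\{\eta_2=0\}$. After a controlled change of the integration variable that straightens this graph, $H=\eta_2H_1$, with $H_1$ controlled and close to $1$. In the new variable,
$$|\ell|=\sin\varrho\,|\eta_2|\,H_1,\qquad\log|\ell|=\log\sin\varrho+\log|\eta_2|+\log H_1.$$
We may now differentiate in $(g,\varrho)$ under the integral sign. The two singular terms of (4.1) contribute kernels
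$$(\sin\varrho)^\beta\,\Pi_\beta\big(g,\log\tan\tfrac\varrho2\big),\qquad\beta=2q,\ \ 2q+\theta,\tag{5.3}$$
with $\Pi_\beta$ controlled on $O(d)\times\mathbb R$. The term $k_0$ contributes a controlled kernel on $S\times S$.

*Step 3: mapping properties.* Near the diagonal, write a kernel (5.3) in local coordinates as $\mathcal K(x,x-x')$. It satisfies $|\partial_x^i\partial_y^j\mathcal K(x,y)|\le C|y|^{\beta-j}$.

Decompose dyadically in $y$. The Fourier transform of the piece $|y|\sim2^{-l}$ at frequency $\varpi$ is $O\big(2^{-l(\beta+d-1)}(1+2^{-l}|\varpi|)^{-n}\big)$ for any fixed $n$, and each $\varpi$-derivative gains a factor $2^{-l}$. Summing over $l$ gives a symbol of order $-(\beta+d-1)$. The same argument applies near the antidiagonal, after composing with the antipodal map.

So (5.3) defines an operator $L^2\to H^{\beta+d-1}$, whose norm is bounded by a fixed number of derivatives of $\Pi_\beta$. Put $\nu=2q+d-1$ and $R_\gamma\zeta=\zeta\circ\gamma$ for $\gamma\in O(d)$. Conjugation by $R_\gamma$ replaces $g$ by $\gamma g$ in (5.3). Therefore
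$$\gamma\mapsto R_\gamma P_VR_\gamma^{-1}\in\mathcal L(L^2_{\rm even},H^\nu_{\rm even})\quad\text{is controlled.}\tag{5.4}$$

*Step 4: the ball.* On spherical harmonics of even degree $l$, the operator with kernel $|\xi\cdot\omega|^{2q}$ and the Funk transform have the multipliers
$$\frac{(-1)^{l/2}\,\Gamma(\frac l2-q)}{\Gamma(-q)\,\Gamma(\frac{l+d}2+q)}\qquad\text{and}\qquad\frac{(-1)^{l/2}\,\Gamma(\frac{l+1}2)}{\Gamma(\frac{l+d-1}2)},$$
up to nonzero constants. This is the Funk–Hecke formula; see [Ru]. Since $q\notin\mathbb N$, the modulus of their product is comparable to $(1+l)^{-\nu}$.

By Proposition 4.1 and Step 3, $P_0:L^2_{\rm even}\to H^\nu_{\rm even}$ is therefore an isomorphism plus a compact operator. It commutes with rotations. So its kernel $\mathcal N$ is a finite sum of spaces of harmonics, and its range is orthogonal to $\mathcal N$.

Let $\pi_{\mathcal N}$ be the orthogonal projection onto $\mathcal N$, and put $Q_V=P_V+\chi_0\pi_{\mathcal N}$. If $Q_0\zeta=0$, then $\int\chi_0|\pi_{\mathcal N}\zeta|^2=0$. By analyticity $\pi_{\mathcal N}\zeta=0$, and then $\zeta=0$. Since $Q_0$ has index zero, it is invertible.

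*Step 5.* By (5.4) and (C2), $Q_V$ is uniformly invertible. By (C1), $\gamma\mapsto R_\gamma Q_V^{-1}R_\gamma^{-1}$ is controlled. Differentiating the identity $R_\gamma Q_V^{-1}r=(R_\gamma Q_V^{-1}R_\gamma^{-1})R_\gamma r$ in $\gamma$ gives
$$\|Q_V^{-1}r\|_{H^j}\le C_j\sum_{i\le j}\lambda^{j-i}\|r\|_{H^{\nu+i}}.$$
Take $W=\mathcal B_VQ_V^{-1}r$ and $\mathfrak n=\pi_{\mathcal N}Q_V^{-1}r$. Then (5.1) follows from (5.2), Sobolev embedding and interpolation. ∎

**Theorem 5.2.** *Let $G$ be any smooth function on the cap $\{\xi\in S:\xi_1\ge\frac12\}$. For every sufficiently small $\varepsilon>0$ there is an even $V\in C^\infty(S)$ such that*
$$F_V=c_0+\varepsilon G\quad\text{on this cap},$$
*and $\|V\|_{C^N}\to0$ as $\varepsilon\to0$. Here $N$ can be taken arbitrarily large.*

*Proof.* Extend $G$ to a smooth even function on $S$; we may assume $|G|\le1$. Let $\pi_\lambda$ be the orthogonal projection onto degrees at most $\lambda$. By Sobolev embedding,
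$$\|\pi_\lambda W\|_{C^j}\le C_j\|W\|_{C^{j+d}},\qquad\|W-\pi_\lambda W\|_{C^0}\le C_j\lambda^{-j}\|W\|_{C^{j+d}}.$$
Put $M_1=M+d$, $K=4(N+M_1)+3$, $\lambda_0=\varepsilon^{-1/K}$ and $\lambda_{n+1}=\lambda_n^{5/4}$. Start from $V_0=0$ and $\mathfrak m_0=0$. Given $(V_n,\mathfrak m_n)$, set
$$r_n=c_0+\varepsilon G-F_{V_n}-\chi_0\mathfrak m_n,\qquad\rho_n=\|r_n\|_{C^0}.$$
Let $(W_n,\mathfrak n_n)$ solve (5.1) for $V_n$ and $r_n$, and define
$$V_{n+1}=V_n+\pi_{\lambda_{n+1}}W_n,\qquad\mathfrak m_{n+1}=\mathfrak m_n+\mathfrak n_n.$$

We claim that $(V_n,\lambda_n)$ is admissible, $|\mathfrak m_n|\le1$ and $\rho_n\le\lambda_n^{-K}$. This holds for $n=0$; assume it up to $n$. Since $F_V$ is controlled, $\|r_n\|_{C^j}\le C_j\lambda_n^j$ for all $j$. Interpolation between the orders $0$ and $10j$ gives $\|r_n\|_{C^j}\le C_j\lambda_n^j\rho_n^{9/10}$. Hence
$$\|W_n\|_{C^{j+d}}+\|V_{n+1}-V_n\|_{C^j}+|\mathfrak n_n|\le C_j\lambda_n^{j+M_1}\rho_n^{9/10}.\tag{5.5}$$
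Summing these bounds gives $\|V_{n+1}\|_{C^N}+|\mathfrak m_{n+1}|\le C/\lambda_0$. So the first two assertions persist when $\varepsilon$ is small.

The operator $L_{V_n}$ is bounded on $C^0$. By (3.4) and (5.5), for every $j$,
$$\rho_{n+1}\le C\lambda_n^{2(N+M_1)}\rho_n^{9/5}+C_j\lambda_n^{M_1-j/4}.\tag{5.6}$$
For $K'\ge K$ we have $\frac95K'-2(N+M_1)\ge\frac54(K'+1)$. Taking $K'=K$ and $j$ large gives $\rho_{n+1}\le C\lambda_{n+1}^{-K-1}\le\lambda_{n+1}^{-K}$. This proves the claim.

By (5.6) again, $\rho_n=O(\lambda_n^{-K'})$ implies $\rho_n=O(\lambda_n^{-K'-1})$. So $\rho_n$ decays faster than every power of $\lambda_n$. By (5.5), $V_n\to V$ in $C^\infty$ and $\mathfrak m_n\to\mathfrak m$. In the limit, $F_V+\chi_0\mathfrak m=c_0+\varepsilon G$. ∎

## 6. Proof of Theorem 1.1

All functions in this section are odd. We identify $H^1_0(\Omega_V)$ with $H^1_0(B)$ through $\Lambda_V$. This identification preserves $m$ and is asymptotically isometric as $V\to0$. For $v$ near $\phi$ put
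$$\xi[v]=\frac{m(v)}{|m(v)|},\qquad\mathsf x(v)=\pi_-(v-u_{\xi[v]}).$$

### 6.1 Comparing the energy with the reduced energy

**Lemma 6.1.** *There are $\eta_0\in(0,\|\phi\|)$ and $C$ such that the following holds whenever $\|V\|_{C^N}\le\eta_0$, $\|v-\phi\|\le\eta_0$ and $\xi=\xi[v]$.*

*(i) $\|v-u_\xi\|+|\nabla F_V(\xi)|\le C\|J'(v)\|$, and $|J(v)-F_V(\xi)|\le C\|J'(v)\|^2$.*

*(ii) If $J(v)<F_V(\xi)$, then $\mathsf x(v)\ne0$.*

*Proof.* Put $\zeta=v-u_\xi$, so that $m(\zeta)\in\mathbb R\xi$. Let
$$b=\int_0^1f'(u_\xi+\tau\zeta)\,d\tau,\qquad\tilde b=2\int_0^1(1-\tau)f'(u_\xi+\tau\zeta)\,d\tau.$$
Then
$$-\Delta\zeta-b\zeta+\kappa\,\mu_\xi\cdot x=J'(v),\qquad J(v)-F_V(\xi)=\tfrac12\|\zeta\|^2-\tfrac12\int\tilde b\,\zeta^2.\tag{6.1}$$

Consider sequences $V_n\to0$ and $v_n\to\phi$. We claim that the forms defined by $b_n$ and $\tilde b_n$ are uniformly bounded on $H^1_0$, and that
$$\int b_n\varphi_n\varphi_n'\to\int f'(\phi)\varphi\varphi'\qquad\text{whenever }\varphi_n\rightharpoonup\varphi,\ \varphi_n'\rightharpoonup\varphi',\tag{6.2}$$
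with the same statement for $\tilde b_n$.

For $q>2$, the coefficients converge in $L^{q/(q-2)}$, which suffices. For $q<2$, they are bounded by $C|u_{\xi_n}|^{q-2}$ and converge in measure. Moreover $u_{\xi_n}\to\phi$ uniformly, and $|u_\xi\circ T|$ is comparable to $|y_1\delta|$. Apply (2.3) with $a\in(2-q,1)$. For large $n$ the set $\{|\phi|\le\iota\}$ contributes $O(\iota^{a-2+q})$ to the integral. On its complement the coefficients are bounded, and Rellich's theorem applies. This proves the claim.

Suppose that the estimate $\|\zeta\|+|\mu_\xi|\le C\|J'(v)\|$ fails along such sequences. Divide the first equation in (6.1) by $\|\zeta_n\|+|\mu_{\xi_n}|$ and pass to a weak limit. By (6.2) and Lemma 2.2(i), the limits of the normalized $\zeta_n$ and $\mu_{\xi_n}$ vanish. Testing with the normalized $\zeta_n$ shows that the convergence is strong, which contradicts the normalization. Now (i) follows from (3.3) and (6.1).

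If (ii) fails along such sequences, let $\hat\zeta$ be a weak limit of $\zeta_n/\|\zeta_n\|$. Then $\pi_-\hat\zeta=0$, $m(\hat\zeta)\in\mathbb Re_1$, and $\|\hat\zeta\|^2\le1\le\int f'(\phi)\hat\zeta^2$. This contradicts Lemma 2.2(ii). ∎

### 6.2 The domain

Choose a small closed cap $\mathcal C$ around $e_1$ such that the following holds for all $\xi\in\mathcal C$ and all small $V$. First, $\|u_\xi-\phi\|<\eta_0/4$. Second, there is a subspace $Z_\xi$ such that $m(Z_\xi)\subset\mathbb R\xi$, the map $\pi_-:Z_\xi\to Z_-$ is an isomorphism, and
$$J(u_\xi+\zeta)\le F_V(\xi)-c\|\zeta\|^2\qquad\text{for small }\zeta\in Z_\xi,\tag{6.3}$$
uniformly in $\xi$.

For $q<2$ take $Z_\xi=\{0\}$. For $q>2$ the functional $J$ is $C^2$, and we take the image of $Z_-$ under a rotation close to the identity that sends $e_1$ to $\xi$. If $Z_-=\mathbb R\phi$, we take $Z_\xi=\mathbb Ru_\xi$ instead.

Identify $\mathcal C$ with the closed ball of radius $3$ in $\mathbb R^2\times\mathbb R^{d-3}$, with points $(r\cos\vartheta,r\sin\vartheta,x'')$. Let $\gamma$ be a positive smooth $2\pi$-periodic function with $\gamma(\tau)=e^\tau(1+\tau^2)$ on $[-3,3]$. Put $R=1/(r-1)$ and
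$$G=G_0+|x''|^2,\qquad G_0=\begin{cases}e^{-R}\gamma(R-\vartheta),&r>1,\\0,&r\le1.\end{cases}$$
This function is smooth and nonnegative.

Extend $G$ smoothly to $\{\xi_1\ge\frac12\}$ so that it has uncountably many interior critical values. For instance, on a second small cap let it be a strictly increasing function of one coordinate whose derivative vanishes on a Cantor set.

Fix a small $\varepsilon$, take $V$ from Theorem 5.2, and set $\Omega=\Omega_V$. This domain is smooth and centrally symmetric. It is as close to $B$ as we wish, and hence uniformly convex. By (3.3), each critical point of $F_V$ gives a solution of (1.2). **This proves (d).**

Let $\vartheta_0$ be large. From now on, constants may depend on $\Omega$ but not on $\vartheta_0$. Put $\tau=R-\vartheta$ and consider the spiral strip
$$\mathcal S=\{\vartheta\ge\vartheta_0-2,\ |\tau|\le3\}\subset\mathbb R^2.$$
It is embedded because $6<2\pi$, so $\vartheta$ and $\tau$ are single-valued on it. On $\mathcal S$,
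$$G_0=e^{-\vartheta}(1+\tau^2),\qquad|\partial_rG_0|=2|\tau|R^2e^{-\vartheta},\qquad|\nabla\vartheta|\le1,\qquad|\nabla\tau|\le C\vartheta^2.\tag{6.4}$$
Let $\xi_0$ be the point with $\vartheta=\vartheta_0$, $\tau=0$ and $x''=0$.

### 6.3 The rescaled flow

Let $u$ solve (1.1) with $u(0)=v_0$. Write $u(t)=a(t)v(s)$, where
$$a(t)=\big(1-\tfrac{q-2}{q-1}t\big)^{1/(q-2)},\qquad s=-(q-1)\log a(t)\in[0,\infty).$$
Then $\partial_sf(v)=-J'(v)$. Oddness is preserved, by uniqueness. Put
$$\psi=(-\Delta)^{-1}f(v),\qquad K(v)=\tfrac{q-1}q\int|v|^q-\tfrac12\|\psi\|^2,\qquad D=\|J'(v)\|=\|v-\psi\|.$$

By Young's inequality, the quadratic functional $\zeta\mapsto\frac12\|\zeta\|^2-\int f(v)\zeta+\frac{q-1}q\int|v|^q$ majorizes $J$. It equals $J(v)$ at $v$ and attains its minimum $K(v)$ at $\psi$. Hence
$$J(\psi)\le K(v)=J(v)-\tfrac12D^2,\qquad J\le J(v)\ \text{ on the segment }[v,\psi].\tag{6.5}$$

We use the following facts from [AS, Theorem 3.5 and Lemma 6.1]. Their derivation there is a change of variables that does not depend on the value of the extinction time.

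- $J(v(s))$ is nonincreasing.
- $K(v(s))$ and $\psi(s)$ are locally absolutely continuous, with $\frac d{ds}K(v)=-D^2$ and $\|\psi'\|=D$ almost everywhere.
- $v(s)$ is locally bounded in $H^1_0$, and $\psi(s)$ depends continuously on $(v_0,s)$, by the $H^{-1}$ contraction property.

Since $H^1_0\subset L^q$ is compact, $K(v(s))$ is also continuous in $(v_0,s)$. Set
$$\xi(s)=\xi[\psi(s)],\qquad E(s)=\frac{K(v(s))-c_0}\varepsilon,\qquad s_*=\inf\{s\ge0:E(s)\le0\}\in[0,\infty].$$

**Lemma 6.2 (trapping).** *Fix $C_0$ and let $\vartheta_0$ be sufficiently large. Suppose that*
$$J(v_0)<c_0+\tfrac32\varepsilon e^{-\vartheta_0},\qquad\|v_0-u_{\xi_0}\|+D(0)<C_0e^{-\vartheta_0/2}.\tag{6.6}$$
*Then for all finite $s\in[0,s_*]$ we have $\|\psi-\phi\|<\eta_0/2$, $\xi(s)\in\mathcal S\times\{|x''|<1\}$, and*
$$\|v-u_\xi\|^2+|x''|^2+|\nabla G_0(\xi)|^2+|E-G_0(\xi)|\le CD^2.\tag{6.7}$$

*Proof.* We have $|\xi(0)-\xi_0|\le Ce^{-\vartheta_0/2}$, so $\tau(0)$ and $\vartheta(0)-\vartheta_0$ are small. By (6.5) and (6.6), $D\le Ce^{-\vartheta_0/2}$ on $[0,s_*]$.

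Consider the maximal initial subinterval of $[0,s_*]$ on which $\|\psi-\phi\|\le\eta_0/2$ and $\xi\in\mathcal S\times\{|x''|\le1\}$. There Lemma 6.1(i) applies to $v$. Since $|\xi[v]-\xi[\psi]|\le CD$, Taylor's formula for $F_V$ gives (6.7). This proves the lemma if $s_*=0$. Otherwise $E\ge0$ on the interval, and it suffices to show that no constraint is ever saturated.

By (6.7), $\|\psi-\phi\|\le\eta_0/4+CD$ and $|x''|\le CD$. It remains to treat the boundary of $\mathcal S$. We use
$$E'=-D^2/\varepsilon,\qquad|\xi'|\le CD.$$

*The end of the strip.* Where $\vartheta\le\vartheta_0-1$, we have $G_0\ge e^{1-\vartheta_0}$ and $E\le\frac32e^{-\vartheta_0}$. So $D\ge ce^{-\vartheta_0/2}$ there. The total length travelled by $\xi$ in this region is at most $Ce^{\vartheta_0/2}\int D^2\le Ce^{-\vartheta_0/2}$. Hence $\vartheta>\vartheta_0-2$.

*The sides of the strip.* Define the barrier
$$\mathcal W=2e^{-\vartheta}\min\{1,3-|\tau|\}.$$
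Initially $E<\mathcal W(\xi)$. Consider a time at which $|E-\mathcal W|\le\frac14e^{-\vartheta}$. By (6.4) and (6.7), there are two cases.

- If $|\tau|\le\frac12$ or $|\tau|\ge\frac32$, then $|E-G_0|\ge\frac12e^{-\vartheta}$, so $D\ge ce^{-\vartheta/2}$. The local Lipschitz constant of $\mathcal W$ is at most $C\vartheta^2e^{-\vartheta}$.
- If $\frac12\le|\tau|\le\frac32$, then $D\ge c|\nabla G_0|\ge c\vartheta^2e^{-\vartheta}$. The local Lipschitz constant of $\mathcal W$ is at most $2e^{-\vartheta}$.

In both cases the Lipschitz constant is $o(D)$ as $\vartheta_0\to\infty$. Hence $(E-\mathcal W(\xi))'\le-D^2/\varepsilon+o(D^2)\le0$ at almost every such time. So $E-\mathcal W(\xi)$ cannot reach $0$. Thus $\mathcal W>E\ge0$, which means $|\tau|<3$. ∎

### 6.4 Shooting

Consider the closed disc
$$\mathcal D=\{u_{\xi_0}+\zeta:\zeta\in Z_{\xi_0},\ \|\zeta\|\le C_1e^{-\vartheta_0/2}\}.$$
By (6.3), we can fix $C_1$ so that $J<c_0$ on $\partial\mathcal D$. By (3.3), $\|J'(u_{\xi_0})\|\le Ce^{-\vartheta_0}$. So (6.6) holds on $\mathcal D$ for a suitable $C_0$. Fix $\vartheta_0$ large accordingly.

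On $\mathcal D$ we have $\mathsf x(u_{\xi_0}+\zeta)=\pi_-\zeta$. If $Z_-\ne\{0\}$, the restriction $\mathsf x|_{\partial\mathcal D}$ therefore has no continuous extension $\mathcal D\to Z_-\setminus\{0\}$. This property, the inequality $J<c_0$ on $\partial\mathcal D$, and (6.6) all persist under uniformly small perturbations of the disc in $H^1_0$.

*Claim: every such disc contains a point $v_0$ with $s_*=\infty$.*

Suppose that $s_*<\infty$ on the whole disc. By Lemma 6.2, $G_0(\xi(s_*))>0$. By (6.5),
$$J(\psi(s_*))\le K(v(s_*))\le c_0<F_V(\xi(s_*)).$$
Lemma 6.1(ii) gives $\mathsf x(\psi(s_*))\ne0$. If $Z_-=\{0\}$, this is already a contradiction.

In general, $E(s)<0$ for all $s>s_*$. Otherwise $E$ would vanish on an interval starting at $s_*$, so $v(s_*)$ would be stationary, and (6.7) would give $G_0(\xi(s_*))=0$. Consequently $s_*$ depends continuously on $v_0$. So $v_0\mapsto\mathsf x(\psi(s_*))$ is a continuous map $\mathcal D\to Z_-\setminus\{0\}$.

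On $\partial\mathcal D$ we have $s_*=0$. On the segment $[v_0,\psi(0)]$ we then have $J<c_0$ by (6.5), while $F_V\ge c_0$ on $\mathcal C$. By Lemma 6.1(ii), $\mathsf x$ does not vanish on this segment. The restriction of our map to $\partial\mathcal D$ is thus homotopic to $\mathsf x|_{\partial\mathcal D}$ in $Z_-\setminus\{0\}$. This contradiction proves the claim.

### 6.5 Conclusion

Let $s_*=\infty$. Then $v(s)$ stays bounded and bounded away from $0$. For $q>2$ this forces $t_*=(q-1)/(q-2)$. In either case, the limit points of $v(s)$ are exactly the asymptotic profiles of $u$. By the compactness result recalled in the introduction, $D(s)\to0$.

By (6.7), $x''\to0$, $\nabla G_0(\xi(s))\to0$ and $\|v(s)-u_{\xi(s)}\|\to0$. But $G_0$ has no critical point in $\mathcal S$, since its $\vartheta$-derivative at fixed $\tau$ is $-G_0$. The sets $\mathcal S\cap\{\vartheta\le\text{const}\}$ are compact, so $\vartheta(s)\to\infty$. Thus $\xi(s)$ tends to the circle $\{r=1,\ x''=0\}$ and winds around it infinitely often. Therefore
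$$\omega(v_0)=\{u_\xi:r=1,\ x''=0\}.$$
This set is homeomorphic to a circle, because $\xi\mapsto u_\xi$ is continuous and $\xi[u_\xi]=\xi$.

**Proof of (a).** Approximate $u_{\xi_0}$ and a basis of $Z_{\xi_0}$ by odd functions in $C_c^\infty(\Omega)$. Apply the claim to the resulting disc.

**Proof of (b).** For $q<2$ the disc is a point, so every odd $u_0$ close to $u_{\xi_0}$ has $s_*=\infty$. For $q>2$ close to $2$, the disc is a segment of multiples of $u_{\xi_0}$. If $u_0$ is close to $u_{\xi_0}$, the claim applies to the corresponding segment of multiples of $u_0$. Hence $\omega(cu_0)$ is a circle for some $c>0$. The scaling $u\mapsto c\,u(c^{2-q}t)$ shows that $\omega(cu_0)=\omega(u_0)$.

**Proof of (c).** Let $v$ solve $\partial_sv=\Delta v+f(v)$, with $v_0$ in the unperturbed disc $\mathcal D\subset C^2(\overline\Omega)$. This equation generates a continuous local semiflow on $H^1_0$. Solutions bounded in $H^1_0$ are global, bounded in $L^\infty$ and relatively compact, and their limit points are equilibria [QS].

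Repeat §6.3 and §6.4 with $\psi=v$, $K=J$ and $D=\|\partial_sv\|_{L^2}\ge c\|J'(v)\|$. The only step that needs a different argument is the bound $D\le Ce^{-\vartheta_0/2}$.

Initially, $D(0)\le C(|\mu_{\xi_0}|+\|\zeta\|)\le Ce^{-\vartheta_0/2}$. As long as $v$ is bounded in $H^1_0$, subcriticality gives
$$\int f'(v)\varphi^2\le C\|\varphi\|_{L^q}^2\le\|\varphi\|^2+C\|\varphi\|_{L^2}^2.$$
The energy estimate for $\partial_sv$ then yields, for $s\le s_*$,
$$D(s)^2\le D(0)^2+C\int_0^sD^2\le Ce^{-\vartheta_0}.$$
So some $v_0\in\mathcal D$ has $s_*=\infty$. Along this solution $\|J'(v(s))\|\to0$. Lemma 6.1(i) and the argument at the start of this subsection show that its $\omega$-limit set is the same circle. This completes the proof of Theorem 1.1. ∎

## References

[AIM] G. Akagi, N. Ikoma, Y. Maekawa, *Optimal rate of convergence to nonradial asymptotic profiles for fast diffusion in thin annuli*, arXiv:2611.39380.

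[AS] G. Akagi, F. Salin, *Energy solutions of the Cauchy–Dirichlet problem for fractional nonlinear diffusion equations*, arXiv preprint, March 2024.

[AMN] L. Ambrozio, F. C. Marques, A. Neves, *Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces*, arXiv preprint, 2021.

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[AP] D. G. Aronson, L. A. Peletier, *Large time behaviour of solutions of the porous medium equation in bounded domains*, J. Differential Equations 39 (1981).

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

[BH] J. G. Berryman, C. J. Holland, *Stability of the separable solution for fast diffusion*, Arch. Rational Mech. Anal. 74 (1980).

[BoF] M. Bonforte, A. Figalli, *Sharp extinction rates for fast diffusion equations on generic bounded domains*, Comm. Pure Appl. Math. 74 (2021).

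[BF] L. Brasco, G. Franzina, *An overview on constrained critical points of Dirichlet integrals*, arXiv:1907.00882.

[BV] L. Brasco, B. Volzone, *Long-time behavior for the porous medium equation with small initial energy*, arXiv:2011.04619.

[CMS] B. Choi, R. J. McCann, C. Seis, *Asymptotics near extinction for nonlinear fast diffusion on a bounded domain*, Arch. Ration. Mech. Anal. 247 (2023).

[Da] E. N. Dancer, *Real analyticity and non-degeneracy*, Math. Ann. 325 (2003).

[FS] E. Feireisl, F. Simondon, *Convergence for semilinear degenerate parabolic equations in several space dimensions*, J. Dynam. Differential Equations 12 (2000).

[GS] B. Gidas, J. Spruck, *A priori bounds for positive solutions of nonlinear elliptic equations*, Comm. Partial Differential Equations 6 (1981).

[Gu] V. Guillemin, *The Radon transform on Zoll surfaces*, Adv. Math. 22 (1976).

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton University Press, 1968.

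[PM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

[PR] P. Poláčik, K. P. Rybakowski, *Nonconvergent bounded trajectories in semilinear heat equations*, J. Differential Equations 124 (1996).

[PS] P. Poláčik, F. Simondon, *Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains*, J. Differential Equations 186 (2002).

[QS] P. Quittner, Ph. Souplet, *Superlinear Parabolic Problems*, 2nd ed., Birkhäuser, 2019.

[Ru] B. Rubin, *Intersection bodies and generalized cosine transforms*, Adv. Math. 218 (2008).

[Si] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[Va] J. L. Vázquez, *The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior*, Monatsh. Math. 142 (2004).
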